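\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{A Double Cover and a Short Proof of the Evans--Griffith Criterion for Vector Bundles on Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{Mathematics Subject Classification 2020: 14F06, 14J60.\\
Keywords: spinor bundles; Clifford modules; Castelnuovo--Mumford regularity.}}

\begin{abstract}
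We give a short proof of the Evans--Griffith criterion on a smooth quadric $\Q_n$, a theorem of Ballico and Malaspina. We push the bundle forward along the double cover $\Q_n\to\PP^n$ and look at one block of the multiplication by the extra coordinate. If the block is nonzero a line bundle splits off, and if it is zero a spinor bundle does. Kn\"orrer's classification of ACM bundles is obtained as a special case. We also show that the one appeal to Le Potier's theorem can be avoided, so that the criterion holds in every characteristic other than $2$.
\end{abstract}

\section{Introduction}

In \cite{Ho} Horrocks proved that a vector bundle on $\PP^n$ is a sum of line bundles exactly when it is ACM, that is, when $H^i_*(E)=\bigoplus_t H^i(E(t))$ vanishes for $0<i<n$. Evans and Griffith \cite{EG} found that in small rank fewer vanishings suffice:

\begin{theorem}[Evans--Griffith]
A vector bundle $E$ of rank $r\le n$ on $\PP^n$ with $H^i_*(E)=0$ for $0<i<r$ is a direct sum of line bundles.
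\end{theorem}

Ein \cite{Ein} deduced this in characteristic zero from Castelnuovo--Mumford regularity and Le Potier's vanishing theorem (see also \cite[\S 7.3]{Laz}).

On a smooth quadric $\Q_n\subset\PP^{n+1}$ the spinor bundles \cite{Ot} are also ACM. By a theorem of Kn\"orrer \cite{Kn}, they and $\sO$ are the only indecomposable ACM bundles up to twist; other proofs are in \cite{BEH} and \cite{AO}. Ballico and Malaspina \cite[Theorem 1.2]{BM} strengthened this as follows:

\begin{theorem}[Ballico--Malaspina]\label{main}
For a vector bundle $E$ of rank $r$ on $\Q_n$, $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $H^i_*(E)=0$ for $0<i<\min(r,n)$ and for $i=n-1$;
\item $E$ is a direct sum of line bundles $\sO(t)$ and twists of spinor bundles.
\end{enumerate}
\end{theorem}

We have made two conventions of \cite{BM} explicit. The index $i$ stays below $n$, since $H^n_*(E)$ never vanishes. The line bundles are the $\sO(t)$, which matters only for $n=2$.

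The proof in \cite{BM} rests on a new notion, Qregularity. Its basic properties are established by induction on $n$, starting from bigraded regularity on $\PP^1\times\PP^1$ and separating even and odd dimensions. Spinor summands are then detected by following a Serre duality pairing through the cohomology of $E$ tensored with the spinor bundles. Malaspina and Rao \cite{MR} later derived from the syzygy theorem a related criterion, which characterizes sums of line bundles only.

Our purpose is to prove Theorem \ref{main} with ordinary regularity alone. Write $\Q_n$ as $z^2=q(x)$ and let $\pi:\Q_n\to\PP^n$ forget $z$. After a twist, Ein's argument gives
$$\pi_*E=(V\otimes\sO)\oplus G,$$
where $V\neq0$ and $G(-1)$ is regular. If multiplication by $z$ does not preserve $G$, an explicit formula splits $\sO(1)$ off $E$. If it does, $V$ is a Clifford module and the corresponding spinor bundles split off. There is no induction on $n$, and we need neither the stability nor the duals of the spinor bundles.

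Double covers are central to \cite{Kn}, and Clifford modules to \cite{BEH}. The closest precedent is Beauville's classification of Ulrich bundles on $\Q_n$ \cite{Be}, which is the case $G=0$ and which we recall in Section 2. What we add is the alternative just described, which reduces the whole theorem to that case. Section 3 contains two short vanishing statements, and Section 4 the proof.

The ground field $k$ is algebraically closed of characteristic zero, as in \cite{BM}. Section 5 is not needed for the proof. It replaces Le Potier's theorem by a direct argument, and so extends Theorem \ref{main} to odd characteristic.

\section{The double cover and Clifford modules: definition and properties}

Choose coordinates in which $\Q_n$ has equation $z^2=q(x_0,\dots,x_n)$, with $q$ nondegenerate. The projection $\pi:\Q_n\to\PP^n$, $(x:z)\mapsto x$, is finite and flat, and
$$\pi_*\sO_{\Q_n}=\sO_{\PP^n}\oplus z\,\sO_{\PP^n}(-1).$$
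Since $\pi$ is affine, $\pi_*$ identifies coherent sheaves on $\Q_n$ with coherent sheaves $G$ on $\PP^n$ equipped with a map $z:G\to G(1)$ such that $z^2=q$. Morphisms on $\Q_n$ are the morphisms on $\PP^n$ commuting with $z$. This identification respects exact sequences, twists and cohomology.

\begin{definition}
A \emph{Clifford module} is a finite-dimensional vector space $V$ with a matrix of linear forms $A=\sum x_jA_j$, $A_j\in\End(V)$, such that $A^2=q\cdot\mathrm{id}$. We denote by $\Sigma_V$ the sheaf on $\Q_n$ given by $V\otimes\sO_{\PP^n}$ with $z$ acting as $A$, and by $\overline V$ the Clifford module $(V,-A)$.
\end{definition}

Put $N=2^{\lfloor (n+1)/2\rfloor}$. There is one spinor bundle on $\Q_n$ for $n$ odd, and there are two non-isomorphic ones for $n$ even. We normalize them as in \cite{BM}. Each is then the cokernel of a matrix of linear forms $\sO_{\PP^{n+1}}(-1)^N\to\sO_{\PP^{n+1}}^N$ (see \cite[\S 2]{Ad} or \cite[\S 1.2]{La}).

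\begin{proposition}[cf.\ \cite{BEH,Be}]\label{cliff}
The sheaves $\Sigma_V$ are exactly the direct sums of spinor bundles.
\end{proposition}

\begin{proof}
Clifford modules are the modules over the Clifford algebra of $q$. This algebra is $M_N(k)$ for $n$ odd and $M_N(k)\times M_N(k)$ for $n$ even \cite[Ch.~V, \S2]{Lam}. So every module is a sum of simple ones, these have dimension $N$, and there are as many of them as there are spinor bundles.

The matrix presenting a spinor bundle is invertible at the point $(0:\dots:0:1)\notin\Q_n$, so after a change of basis it is $z-A(x)$. Hence the bundle is $\Sigma_V$ for some $V$ of dimension $N$. Such a $V$ is simple, and by counting every simple module arises in this way.
\end{proof}

\begin{remark}
The usual spinor sequences take the form
\begin{equation}\label{seq}
0\to\Sigma_V\to V\otimes\sO_{\Q_n}(1)\to\Sigma_{\overline V}(1)\to0 .
\end{equation}
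Indeed, on $\PP^n$ the middle term is $(V\otimes\sO(1))\oplus z(V\otimes\sO)$. The maps $v\mapsto Av+zv$ and $u+zv\mapsto u-Av$ form a short exact sequence, and they commute with $z$ because $A^2=q$.
\end{remark}

\section{Regularity on $\Q_n$}

\begin{definition}
A coherent sheaf $F$ on $\Q_n$ or on $\PP^n$ is \emph{regular} if $H^i(F(-i))=0$ for all $i>0$.
\end{definition}

A regular sheaf is globally generated \cite[Lecture 14]{Mu}. A sheaf $F$ on $\Q_n$ is regular if and only if $\pi_*F$ is. Our first statement is the standard dimension shift along the spinor sequences.

\begin{proposition}\label{ext}
If $F$ is a regular sheaf on $\Q_n$, then $\Ext^1(\Sigma_V,F)=0$ for every Clifford module $V$.
\end{proposition}

\begin{proof}
For $i\ge1$ we have $\Ext^i(\sO(i),F)=0$, so (\ref{seq}) gives an injection
$$\Ext^i(\Sigma_V(i-1),F)\hookrightarrow\Ext^{i+1}(\Sigma_{\overline V}(i),F).$$
Using this alternately for $V$ and $\overline V$, we embed $\Ext^1(\Sigma_V,F)$ in a group $\Ext^{n+1}$, which is zero on $\Q_n$.
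\end{proof}

The second is the step, common to \cite{Ein} and \cite{BM}, where the rank enters.

\begin{proposition}\label{van}
If $E$ is a regular vector bundle of rank $r\geq 1$ on $\Q_n$, then $H^i(E(-i-1))=0$ for $r\le i\le n-2$.
\end{proposition}

\begin{proof}
Le Potier's theorem \cite[Theorem 7.3.5]{Laz} says that an ample bundle $F$ of rank $r$ on a smooth projective variety $X$ in characteristic zero has $H^i(\omega_X\otimes F)=0$ for $i\ge r$. Here $\omega_{\Q_n}=\sO(-n)$, and $F=E(n-i-1)$ is ample because $E$ is globally generated and $n-i-1\ge1$.
\end{proof}

\section{The Evans--Griffith criterion on quadrics}

\begin{proof}[Proof of Theorem \ref{main}]
$(2)\Rightarrow(1)$. In this case $\pi_*E$ is a sum of line bundles on $\PP^n$, so $E$ is ACM.

\smallskip
$(1)\Rightarrow(2)$. Condition (1) passes to direct summands and to twists. The bundle $E(t)$ is regular for $t\gg0$, while $H^n(E(t))\ne0$ for $t\ll0$. So we may assume that $E$ is indecomposable and regular, and that $E(-1)$ is not regular. By (1) and Proposition \ref{van},
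\begin{equation}\label{mid}
H^i(E(-i-1))=0\qquad\text{for }0<i<n.
\end{equation}

Write $\pi_*E=(V\otimes\sO_{\PP^n})\oplus G$ with $\dim V$ as large as possible. The bundle $G$ is regular, hence globally generated. A nonzero map $G\to\sO_{\PP^n}$ would therefore send some section to $1$ and split off another trivial summand. So $\Hom(G,\sO_{\PP^n})=0$, that is, $H^n(G(-n-1))=0$ by Serre duality. Together with (\ref{mid}), this says that $G(-1)$ is regular. In particular $G(-1)$ is globally generated, and $V\ne0$ because $E(-1)$ is not regular. Now consider the composition
$$\beta:\ G(-1)\xrightarrow{\ z\ }\pi_*E\longrightarrow V\otimes\sO_{\PP^n}.$$

\emph{Suppose $\beta\ne0$.} Then some $s\in H^0(G(-1))\subset H^0(E(-1))$ has $\beta(s)\ne0$ in $V$. A linear form on $V$ taking the value $1$ on $\beta(s)$ gives a map $\lambda:\pi_*E\to\sO_{\PP^n}$ with $\lambda(G)=0$ and $\lambda(zs)=1$. Define
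$$\mu:\pi_*E\to\sO_{\PP^n}(1)\oplus z\,\sO_{\PP^n}=\pi_*\sO_{\Q_n}(1),\qquad \mu(e)=\lambda(ze)+z\lambda(e).$$
We have $\mu(ze)=q\lambda(e)+z\lambda(ze)=z\mu(e)$, so $\mu$ is a morphism $E\to\sO_{\Q_n}(1)$. Since $\mu(s)=1$, it is a left inverse of $s:\sO_{\Q_n}(1)\to E$. As $E$ is indecomposable, $E\cong\sO_{\Q_n}(1)$.

\smallskip
\emph{Suppose $\beta=0$.} Then $G$ is stable under $z$, so $G=\pi_*F$ for a regular subsheaf $F\subset E$. On the quotient $V\otimes\sO_{\PP^n}$, $z$ acts by a matrix of linear forms with square $q$. Thus $V$ is a Clifford module and we have an exact sequence
$$0\to F\to E\to\Sigma_V\to0 .$$
It splits by Proposition \ref{ext}. As $E$ is indecomposable and $V\ne0$, we get $E\cong\Sigma_V$, and $E$ is a spinor bundle by Proposition \ref{cliff}.
\end{proof}

\begin{corollary}[Kn\"orrer]
Every ACM bundle on $\Q_n$ is a direct sum of line bundles $\sO(t)$ and twists of spinor bundles.
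\end{corollary}

\begin{remark}
For an ACM bundle (\ref{mid}) holds by hypothesis, so the corollary does not depend on Proposition \ref{van}.
\end{remark}

\section{The criterion without Le Potier's theorem}

Apart from the proof of Proposition \ref{van}, everything above is valid whenever $\operatorname{char}k\ne2$. We now prove that proposition in the same generality, without any vanishing theorem of Kodaira type. Studying the zeros of a section in characteristic $p$ is in the spirit of \cite{EG}. The last step is an explicit instance of a tight closure argument for $F$-rational rings; see \cite{Sm} and \cite{Ma}.

\begin{proposition}
Proposition \ref{van}, and hence Theorem \ref{main}, hold over every algebraically closed field of characteristic different from $2$.
\end{proposition}

\begin{proof}
Take $q=x_0x_1+x_2^2+\dots+x_n^2$. In characteristic zero, spread $E$ out over a finitely generated $\mathbb Z[1/2]$-subalgebra of $k$. By semicontinuity $E$ stays regular on a general closed fibre, and the required vanishing on that fibre implies it over $k$. So we may assume $\operatorname{char}k=p>2$.

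Fix $r\le i\le n-2$ and put $d=n-i-1\ge1$. The equations $x_{d+1}=\dots=x_n=0$ cut out an irreducible quadric $M\subset\Q_n$ of dimension $d$ and codimension $i+1$. Its equation is $z^2=g$, where $g=x_0x_1+x_2^2+\dots+x_d^2$. The Koszul resolution
$$0\to\sO(-i-1)\to\sO(-i)^{i+1}\to\dots\to\sO(-1)^{i+1}\to\sI_M\to0$$
defines a class $\xi\in\Ext^i(\sI_M,\sO(-i-1))$. Since $H^j(E(-j))=0$ for $1\le j\le i$, every element of $H^i(E(-i-1))$ is of the form $s^*\xi$ for some $s:E^\vee\to\sI_M$.

Such an $s$ is a section of $E$ vanishing on $M$. Let $Z$ be an irreducible component of its zero set containing $M$, with the reduced structure. By Krull's theorem $\operatorname{codim}Z\le r\le i$, so $Z\ne M$. As $s$ factors through $\sI_Z$, it is enough to show that
$$\Ext^i(\sI_M,\sO(-i-1))\to\Ext^i(\sI_Z,\sO(-i-1))$$
is zero. Because $H^i_*(\sO)=H^{i+1}_*(\sO)=0$, we may replace $\Ext^i(\sI_Y,-)$ by $\Ext^{i+1}(\sO_Y,-)$ for $Y=M,Z$. The map is then Serre dual to the restriction
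$$\rho:H^d(\sO_Z(-d))\to H^d(\sO_M(-d)).$$

At the generic point of $M$, the local ring of $\Q_n$ is regular of dimension $i+1$ and $\sO_Z$ has positive depth. So $\mathcal T=\mathcal Ext^{i+1}(\sO_Z,\sO)$ vanishes there, and is annihilated by a form $c$ with $c|_M\ne0$. For $t\gg0$ the space $H^d(\sO_Z(-t))$ is dual to $H^0(\mathcal T(t-n))$, so it too is annihilated by $c$.

Suppose $\rho\ne0$. Its target is spanned by the \v Cech class $\eta=z/(x_0\cdots x_d)$, which therefore lifts to $Z$. For $m=p^e$, Frobenius shows that $\eta^m\in H^d(\sO_M(-md))$ lifts as well. Hence $c\,\eta^m=0$ for $e\gg0$. Write $c|_M=a+zb$ with $a,b\in k[x_0,\dots,x_d]$. The norm $h=a^2-gb^2$ is nonzero, since $g$ is not a square, and
$$0=h\,\eta^m=z\cdot\frac{h\,g^{(m-1)/2}}{(x_0\cdots x_d)^m}.$$
By the description of $H^d_*(\sO_{\PP^d})$ in terms of monomials, this means that $h\,g^{(m-1)/2}$ lies in the monomial ideal $(x_0^m,\dots,x_d^m)$. But its lexicographic leading monomial is that of $h$ times $(x_0x_1)^{(m-1)/2}$, whose exponents are all less than $m$ once $m>2\deg h$. This contradiction shows that $\rho=0$.
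\end{proof}

\begin{remark}
For $i=n-1$ the quadric $M$ would consist of two points, and the argument breaks down. This agrees with the examples in \cite[\S4]{BM}, which show that the condition $H^{n-1}_*(E)=0$ cannot be dropped from Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ad} N.~Addington, \emph{Spinor sheaves on singular quadrics}, arXiv:0904.1766.
\bibitem{AO} V.~Ancona and G.~Ottaviani, \emph{Some applications of Beilinson's theorem to projective spaces and quadrics}, Forum Math. 3 (1991), 157--176.
\bibitem{BM} E.~Ballico and F.~Malaspina, \emph{Qregularity and an extension of Evans-Griffiths criterion to vector bundles on quadrics}, arXiv:0802.0451.
\bibitem{Be} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. 4 (2018), 26--36; arXiv:1610.02771.
\bibitem{BEH} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, \emph{Cohen--Macaulay modules on quadrics}, in: Lecture Notes in Math. 1273, Springer, 1987, 58--116.
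\bibitem{Ein} L.~Ein, \emph{An analogue of Max Noether's theorem}, Duke Math. J. 52 (1985), 689--706.
\bibitem{EG} E.~G.~Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. 114 (1981), 323--333.
\bibitem{Ho} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.
\bibitem{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.
\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.
\bibitem{La} A.~Langer, \emph{D-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not. (2008); arXiv:0707.0915.
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem{Ma} L.~Ma, \emph{The vanishing conjecture for maps of Tor and derived splinters}, arXiv:1509.04400.
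\bibitem{MR} F.~Malaspina and A.~P.~Rao, \emph{Horrocks correspondence on ACM varieties}, arXiv:1407.8464.
\bibitem{Mu} D.~Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Ann. of Math. Stud. 59, Princeton Univ. Press, 1966.
\bibitem{Ot} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. 307 (1988), 301--316.
\bibitem{Sm} K.~E.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997), 159--180.
\end{thebibliography}

\end{document}
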